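\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Boundary Length of Free Boundary Surfaces]{Boundary Length of Free Boundary Surfaces of Index One in $3$-Manifolds with Strictly Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^3$ be compact, with nonnegative Ricci curvature and with boundary principal curvatures at least $1$. Mendes proved that a free boundary minimal surface of index one in $M$, of genus $g$ and with $r$ boundary components, has boundary length at most $2\pi(g+r)$. We show that this length is less than $2.9\pi$ whatever the topology. For immersed surfaces of genus $g\ne1$ we determine the optimal constant, which is not $2\pi$ but an explicit number $\ell\approx2.106\pi$. In domains of $\R^3$ we obtain the sharp bounds $2\pi$ for the length and $\pi$ for the area, for every topology, assuming only that the boundary has mean curvature at least $2$. The length estimates in $M$ also hold for free boundary stable CMC surfaces.
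\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Toponogov \cite{Toponogov}, a simple closed geodesic on a closed surface with curvature at least $1$ is no longer than $2\pi$, and only the round sphere attains this value. In dimension three the role of the geodesic is played by a minimal surface of low index. This is the case in the work of Bray, Brendle and Neves \cite{BBN} and of Marques and Neves \cite{MN} on closed manifolds, and in that of Ambrozio \cite{Ambrozio} on area-minimizing free boundary surfaces. For unstable free boundary surfaces, the basic result is the following.

\begin{theorem}[Mendes, \cite{Mendes}]\label{t.Mendes}
Let $M^3$ be a compact Riemannian manifold with nonempty boundary, with $\Ric\ge0$ and $\II\ge1$. A properly embedded free boundary minimal surface $\Sigma$ of index one, with genus $g$ and $r$ boundary components, satisfies
\[
L(\partial\Sigma)\le2\pi(g+r).
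\]
Equality forces $\Sigma$ to be a totally geodesic flat unit disk. If also $K_M(T_p\partial M)\ge0$ for all $p\in\partial M$, it forces $M$ to be the Euclidean unit ball.
\end{theorem}

Mazet and Mendes \cite{MM} later removed the last curvature hypothesis, so the case of the disk is well understood. For other topologies, the best estimates we know come from the balancing argument of Chen, Fraser and Pang \cite{CFP}. Antonia, Cavalcante and Souza \cite{ACS26} carry it out under $\Ric\ge-2$. Under $\Ric\ge0$ their computation gives
\begin{equation}\label{e.known}
3L(\partial\Sigma)<8\pi\Big\lfloor\frac{g+3}2\Big\rfloor+4\pi\chi(\Sigma).
\end{equation}
The resulting bound is $8\pi/3$ for $(g,r)=(0,2)$ or $(1,2)$, and $4\pi$ for $(g,r)=(1,1)$. Following Nunes \cite{Nunes}, de Carvalho and Santos \cite{CS} obtain $3L(\partial\Sigma)\le4\pi(2-g)$ when the Jacobi operator has nonnegative Dirichlet spectrum, which is automatic in strictly convex domains of $\R^3$.

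It is natural to ask whether $L(\partial\Sigma)\le2\pi$ for every topology. We show that this is true in Euclidean domains and false for immersed surfaces in general. Let $b_*=0.5265\ldots$ be the unique solution in $(0,1)$ of
\[
\frac b{1-b^2}+2\artanh b=\frac1b,\qquad\text{and put}\qquad\ell=4\pi b_*\approx2.106\pi .
\]
All surfaces below are compact, connected and orientable. The remaining definitions are in Section \ref{s.2}.

\begin{theorem}[Theorem \ref{t.main}]\label{t.A}
Let $M^3$ be a compact Riemannian manifold with nonempty boundary, with $\Ric\ge0$ and $\II\ge1$. Every properly immersed free boundary minimal surface $\Sigma$ of index one in $M$ satisfies
\[
L(\partial\Sigma)<2.9\pi .
\]
If the genus of $\Sigma$ is not one, then $L(\partial\Sigma)\le\ell$.
\end{theorem}

The constant $\ell$ cannot be lowered.

\begin{theorem}[Appendix \ref{a.B}]\label{t.B}
For every $\ell'<\ell$, the closed $3$-ball carries a metric with $\Ric>0$ and $\II>1$ that admits a properly immersed free boundary minimal annulus $\Sigma$ of index one with $L(\partial\Sigma)>\ell'$.
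\end{theorem}

For a domain $\Omega\subset\R^3$ with $\II\ge1$, it is shown in \cite{Mendes} that $A(\Sigma)\le\pi$ for disks, and that $A(\Sigma)\le\pi(g+r)\mathcal R(\Omega)$ in general, where $\mathcal R(\Omega)$ is the circumradius. Our next result removes both the dependence on the topology and the convexity. We write $H^{\partial\Omega}=\tr\II$.

\begin{theorem}[Theorem \ref{t.euclid} and Corollary \ref{c.euclid}]\label{t.C}
Let $\Sigma$ be a properly embedded free boundary minimal surface of index one in a smooth domain $\Omega\subset\R^3$. Then
\[
\int_{\partial\Sigma}H^{\partial\Omega}\,ds\le2\pi(2-g).
\]
If $H^{\partial\Omega}\ge2$, then $L(\partial\Sigma)\le2\pi$ and $A(\Sigma)\le\pi$. If $\II\ge1$ and one of these last two bounds is attained, then $\Omega$ is a unit ball and $\Sigma$ is an equatorial disk.
\end{theorem}

The proof of Theorem \ref{t.A} uses Hersch's balancing method \cite{Hersch}. Our test maps leave the unit sphere along catenoidal funnels, which gives more weight to $\partial\Sigma$ than to the interior. Theorem \ref{t.C} uses harmonic one-forms as test functions, an idea due to Ros \cite{Ros06,Ros08} and developed by Ambrozio, Carlotto and Sharp \cite{ACS} and by Sargent \cite{Sargent}. We let the direction of the form rotate along $\partial\Sigma$ at a rate prescribed by $H^{\partial\Omega}$, and count solutions with the Riemann--Roch theorem. Boundary value problems for $\bar\partial$ were used earlier by Fraser \cite{Fraser} to estimate the index of the energy.

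Two questions remain open. We do not know the optimal constant in genus one. Also, the annuli in Theorem \ref{t.B} are multiple covers, so we do not know whether $L(\partial\Sigma)\le2\pi$ for all \emph{embedded} surfaces when $\Ric\ge0$ and $\II\ge1$. This is undecided only for $(g,r)=(0,2)$, $(1,1)$ and $(1,2)$.

Section \ref{s.3} treats free boundary stable CMC surfaces.

\section{Free boundary minimal surfaces of index one}\label{s.2}

Let $M^3$ be compact and connected, with $\Ric\ge0$ and $\II\ge1$. Here $\II$ is the second fundamental form of $\partial M$, with the sign for which the unit ball has $\II=1$. By \cite[Theorem 2.11]{FL}, $M$ is diffeomorphic to a ball, so every orientable immersed surface $\Sigma$ has a unit normal $N$.

We denote by $A$, $H$ and $K$ the second fundamental form, mean curvature and Gaussian curvature of $\Sigma$. Along $\partial\Sigma$, we denote by $T$, $\nu$ and $\kappa$ the positive unit tangent, outward conormal and geodesic curvature. The surface is \emph{free boundary} if it meets $\partial M$ orthogonally along $\partial\Sigma$, in which case $\kappa=\II(T,T)$. Its index form is
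\[
\I(f,f)=\int_\Sigma(|\nabla f|^2-Vf^2)\,d\sigma-\int_{\partial\Sigma}\II(N,N)f^2\,ds,\qquad V=\Ric(N,N)+|A|^2 .
\]
The \emph{index} is the largest dimension of a space of functions on $\Sigma$ on which $\I$ is negative definite.

For an orthonormal tangent frame $e_1,e_2$, the Gauss equation reads
\[
V=\Ric(e_1,e_1)+\Ric(e_2,e_2)+H^2-2K .
\]
Together with the Gauss--Bonnet theorem and $\kappa\ge1$, this gives
\begin{equation}\label{e.GB}
\int_\Sigma V\,d\sigma\ge2L(\partial\Sigma)-4\pi\chi(\Sigma).
\end{equation}

Consider the positive measure $\mu=V\,d\sigma+ds$ on $\Sigma$, where $ds$ is arclength on $\partial\Sigma$. If $\Sigma$ has index one, then for $f\in H^1\cap C^0(\Sigma)$
\begin{equation}\label{e.P}
\int f\,d\mu=0\quad\Longrightarrow\quad\int f^2\,d\mu\le\int_\Sigma|\nabla f|^2\,d\sigma .
\end{equation}
Indeed, if $f$ violated \eqref{e.P}, the form $\int|\nabla u|^2d\sigma-\int u^2d\mu$ would be negative definite on the span of $1$ and $f$. So would $\I$, which is no larger.

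For $\tau\in(0,1)$, let $b=b(\tau)$ be the unique solution in $(0,1)$ of
\begin{equation}\label{e.b}
\frac\tau{1-\tau^2}+\artanh\tau+\artanh b=\frac1b .
\end{equation}
Note that $b(b_*)=b_*$. Our test functions come from the following lemma.

\begin{lemma}\label{l.maps}
For each $\tau\in(0,1)$ there is a constant $c>1$ with the following property. Let $Z$ be a compact Riemann surface that is a disk $(n=1)$ or an annulus $(n=2)$. Let $\mu$ be a finite nonzero Borel measure on $Z$ without atoms, and let $\eta>0$. Then there is $F\in H^1\cap C^0(Z,\R^3)$ such that
\[
\int F\,d\mu=0,\qquad|F|\ge1\text{ on }Z,\qquad|F|^2\ge c-\eta\text{ on }\partial Z,
\]
and, with $b=b(\tau)$,
\[
\int_Z|\nabla F|^2\le8\pi+2\pi n\,(2\tau-2+bc)+\eta .
\]
\end{lemma}

\begin{proof}
See Appendix \ref{a.A}.
\end{proof}

We can now prove a more precise form of Theorem \ref{t.A}.

\begin{theorem}\label{t.main}
Let $M^3$ be a compact Riemannian manifold with nonempty boundary, with $\Ric\ge0$ and $\II\ge1$. Let $\Sigma$ be a properly immersed free boundary minimal surface of index one. Then:
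\begin{enumerate}
\item[\rm(i)] $L(\partial\Sigma)\le2\pi$ if $(g,r)=(0,1)$;
\item[\rm(ii)] $L(\partial\Sigma)\le\ell$ if $(g,r)=(0,2)$;
\item[\rm(iii)] $L(\partial\Sigma)<2.9\pi$ if $(g,r)=(1,1)$;
\item[\rm(iv)] $L(\partial\Sigma)\le\frac{8\pi}3\big(\frac\pi{\sqrt3}-1\big)<2.18\pi$ if $(g,r)=(1,2)$;
\item[\rm(v)] $L(\partial\Sigma)\le4\pi/3$ in all other cases.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L(\partial\Sigma)$. Item (i) is the inequality of Theorem \ref{t.Mendes}, whose proof does not use embeddedness.

For (ii), apply Lemma \ref{l.maps} with $Z=\Sigma$ and $\tau=b=b_*$. Use \eqref{e.P} for the three components of $F$, add, and let $\eta\to0$. With \eqref{e.GB} we get
\[
(2+c)L\le\int_\Sigma V\,d\sigma+cL\le8\pi+4\pi(2b_*-2+b_*c)=4\pi b_*(2+c).
\]

For (iii), Gabard's theorem \cite[Theorem 7.2]{Gabard} provides a proper holomorphic map $\Phi$ from $\Sigma$ onto the closed disk, of degree at most $g+r=2$. Apply the lemma to the measure $\Phi_*\mu$, and use the components of $F\circ\Phi$ in \eqref{e.P}. Since $\chi(\Sigma)=-1$,
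\[
4\pi+(2+c)L\le2\big[8\pi+2\pi(2\tau-2+bc)\big],
\]
that is, $(2+c)L\le4\pi(1+2\tau+bc)$. Take $\tau=0.225$. At $b=0.725$ the left side of \eqref{e.b} exceeds $1.383$ and the right side is less than $1.380$, so $b(\tau)<0.725$. As $1+2\tau=2\cdot0.725$, we obtain $L<4\pi\cdot0.725=2.9\pi$.

Items (iv) and (v) follow from the argument behind \eqref{e.known}. Let $\Lambda(g)$ be the supremum of $\lambda_1\cdot\mathrm{area}$ over closed orientable surfaces of genus $g$. Extend $\Sigma$ to such a surface $\hat\Sigma$. By spreading $ds$ over thin collars, we find smooth functions $w_j>0$ on $\hat\Sigma$ with
\[
\Big|\int f^2w_j\,d\sigma-\int f^2\,d\mu\Big|\le o(1)\,\|f\|^2_{H^1(\hat\Sigma)}\quad\text{for all }f .
\]
By \eqref{e.P}, the conformal metrics with area elements $w_j\,d\sigma$ satisfy $\liminf\lambda_1\ge1$. Hence $\mu(\Sigma)\le\Lambda(g)$, and \eqref{e.GB} gives
\[
3L\le\Lambda(g)+4\pi(2-2g-r).
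\]
Nadirashvili's theorem $\Lambda(1)=8\pi^2/\sqrt3$ \cite{Nad} yields (iv). The Yang--Yau bound $\Lambda(g)\le8\pi\lfloor(g+3)/2\rfloor$ \cite{YY,EI} yields (v).
\end{proof}

We turn to Euclidean domains. For the rest of this section, $\Sigma$ is a properly immersed free boundary minimal surface of index at most one in a smooth domain $\Omega\subset\R^3$, which need not be convex.

Call a tangent field $X$, smooth up to $\partial\Sigma$, \emph{harmonic} if its dual one-form is closed and coclosed. No boundary condition is imposed. The rotation $J$ by $\pi/2$ preserves harmonic fields. Let $X_1,X_2,X_3$ be the Euclidean components of $X$, and put $\Q(X)=\sum_i\I(X_i,X_i)$.

\begin{lemma}\label{l.Q}
Let $X$ be harmonic, and write $X=f_1T+f_2\nu$ along $\partial\Sigma$. Then
\begin{equation}\label{e.Q}
\Q(X)=\int_{\partial\Sigma}\big(f_1f_2'-f_2f_1'-H^{\partial\Omega}|X|^2\big)\,ds .
\end{equation}
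A real vector space of harmonic fields on which $\Q$ is negative definite has dimension at most $2$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is minimal, $\sum_i|\nabla X_i|^2=|\nabla X|^2-K|X|^2$ and $V=-2K$. Bochner's formula $\frac12\Delta|X|^2=|\nabla X|^2+K|X|^2$ then gives
\begin{equation}\label{e.Q2}
\Q(X)=\int_{\partial\Sigma}\big(\langle\nabla_\nu X,X\rangle-\II(N,N)|X|^2\big)\,ds .
\end{equation}
The tensor $\nabla X$ is symmetric and trace-free, and $\nabla_TX=(f_1'+\kappa f_2)T+(f_2'-\kappa f_1)\nu$. Therefore
\[
\langle\nabla_\nu X,X\rangle=f_1\langle\nabla_TX,\nu\rangle-f_2\langle\nabla_TX,T\rangle=f_1f_2'-f_2f_1'-\kappa|X|^2 .
\]
As $\kappa+\II(N,N)=H^{\partial\Omega}$, this proves \eqref{e.Q}.

Suppose that $\Q$ is negative definite on a $3$-dimensional space $W$. By \eqref{e.Q2}, $\Q(JX)=\Q(X)$. So the operator representing $\Q$ on $W+JW$, with respect to the $L^2$ product, commutes with $J$, and its eigenspaces have even dimension. Thus $\Q$ is negative definite on some space of dimension $4$. That space contains a field $X\ne0$ whose three components are orthogonal to the first eigenfunction of $\I$. Since the index is at most one, $\I(X_i,X_i)\ge0$ for each $i$, contradicting $\Q(X)<0$.
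\end{proof}

\begin{theorem}\label{t.euclid}
We have $\int_{\partial\Sigma}H^{\partial\Omega}\,ds\le2\pi(2-g)$, with strict inequality if $r\ge2$.
\end{theorem}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_r$ be the components of $\partial\Sigma$, and set $h_j=\frac1\pi\int_{\Gamma_j}H^{\partial\Omega}ds$. Put $k_1=\lceil h_1\rceil-1$ and $k_j=\lfloor h_j\rfloor$ for $j\ge2$. The numbers $\eta_j=\pi(h_j-k_j)/L(\Gamma_j)$ are nonnegative, and $\eta_1>0$.

On $\Gamma_j$, choose an angle $\vartheta$ with $\vartheta'=H^{\partial\Omega}-\eta_j$. It increases by $k_j\pi$ around $\Gamma_j$, so $\cos\vartheta\,T+\sin\vartheta\,\nu$ spans a well-defined line field. Let $W$ be the space of harmonic fields that lie in this line field along $\partial\Sigma$. For $X\in W$ we have $f_1f_2'-f_2f_1'=\vartheta'|X|^2$, so
\[
\Q(X)=-\sum_j\eta_j\int_{\Gamma_j}|X|^2\,ds .
\]

Harmonic fields correspond to holomorphic one-forms through
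\[
\omega(v)=\langle X,v\rangle-i\langle X,Jv\rangle,\qquad\text{so that}\qquad\omega(T)=f_1+if_2 .
\]
A nonzero holomorphic form cannot vanish along $\Gamma_1$. Hence $\Q$ is negative definite on $W$, and $\dim W\le2$ by Lemma \ref{l.Q}.

On the other hand, $W$ is the kernel of $\bar\partial$ on $(1,0)$-forms under the totally real boundary condition $\omega(T)\in e^{i\vartheta}\R$. The boundary Maslov index is $m=-2\chi(\Sigma)+\sum k_j$. The Riemann--Roch theorem for surfaces with boundary \cite[Theorem C.1.10]{MS} states that this problem has real Fredholm index $\chi(\Sigma)+m$. Consequently
\[
2\ge\dim W\ge2g+r-2+\sum_jk_j\ge2g-2+\sum_jh_j ,
\]
and the last inequality is strict if $r\ge2$.
\end{proof}

\begin{corollary}\label{c.euclid}
Suppose that $\Sigma$ is embedded and $H^{\partial\Omega}\ge2$. Then $L(\partial\Sigma)\le2\pi$ and $A(\Sigma)\le\pi$, and both inequalities are strict unless $\Sigma$ is a disk. If $\II\ge1$ and one of them is an equality, then $\Omega$ is a unit ball and $\Sigma$ is an equatorial disk.
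\end{corollary}

\begin{proof}
Theorem \ref{t.euclid} gives $L(\partial\Sigma)\le\pi(2-g)$, strictly if $r\ge2$. Every compact minimal surface in $\R^3$ satisfies $4\pi A(\Sigma)\le L(\partial\Sigma)^2$, by Brendle \cite{Brendle}. This gives the area bound. In either equality case, $\Sigma$ is a disk with $L(\partial\Sigma)=2\pi$, and the last assertion follows from Theorem \ref{t.Mendes}.
\end{proof}

\begin{remark}
If $H^{\partial\Omega}>0$, then by \eqref{e.Q} the form $\Q$ is negative definite on the harmonic fields tangent to $\partial\Sigma$. These form a space of dimension $2g+r-1$. By Lemma \ref{l.Q}, $(g,r)$ is one of $(0,1)$, $(0,2)$, $(0,3)$, $(1,1)$. The index estimates of \cite{ACS,Sargent} also allow $(0,4)$ and $(1,2)$.
\end{remark}

\section{Free boundary stable CMC surfaces}\label{s.3}

A free boundary surface of constant mean curvature is \emph{stable} if $\I(f,f)\ge0$ whenever $\int_\Sigma f\,d\sigma=0$.

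\begin{theorem}
Let $M^3$ be a compact Riemannian manifold with nonempty boundary, with $\Ric\ge0$ and $\II\ge1$. Every properly immersed free boundary stable CMC surface in $M$ satisfies {\rm(i)--(v)} of Theorem \ref{t.main}. In particular, its boundary has length less than $2.9\pi$.
\end{theorem}

\begin{proof}
Item (i) is the inequality of \cite[Theorem 3.1]{Mendes}, which again does not use embeddedness. Stability prevents $\I$ from being negative definite on a plane, so \eqref{e.P} holds. Inequality \eqref{e.GB} was derived for arbitrary $H$. The proofs of (ii)--(v) used nothing else.
\end{proof}

\begin{remark}
A minimal surface that is stable as a CMC surface has index at most one. Theorem \ref{t.euclid} and Corollary \ref{c.euclid} therefore apply to it.
\end{remark}

\appendix

\section{Proof of Lemma \ref{l.maps}}\label{a.A}

\subsection*{The funnel}
Put $a=1-\tau^2$, $t_1=\artanh\tau$ and $t_2=2t_1+\artanh b$. Consider the catenary
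\[
\Gamma(t)=(x(t),z(t))=\big(a\cosh(t-2t_1),\ \tau+a(t-t_1)\big),\qquad t_1\le t\le t_2 .
\]
It satisfies $|\Gamma'|=x$ and $\Gamma''=(x,0)$. At $t_1$ it is tangent to the unit circle at $(\sqrt a,\tau)$. Equation \eqref{e.b} says that $\Gamma'(t_2)=b\,\Gamma(t_2)$. Define $c=|\Gamma(t_2)|^2$. We have
\begin{equation}\label{e.cat}
(|\Gamma|^2)''=4x^2,\qquad(zx'-xz')'=xz>0,
\end{equation}
and $zx'-xz'$ goes from $-\sqrt a$ to $0$. So $|\Gamma|$ increases from $1$ to $\sqrt c$, while the angle $\theta$ between $\Gamma$ and the $z$-axis decreases from $\arccos\tau$ to $\alpha_0=\arcsin b$.

We may therefore write $|\Gamma|=P(\theta-\alpha_0)$, where $P$ decreases from $\sqrt c$ to $1$ on an interval $[0,w]$ with $w<\pi/2$. Extend $P$ by $1$. It is then $C^1$ on $(0,\infty)$. Set
\[
q=P\sqrt{P^2+P'^2}-1\ge0,\qquad E(\alpha)=\int_0^{\pi-\alpha}q(y)\sin(\alpha+y)\,dy+\cos\alpha .
\]
We claim that
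\begin{equation}\label{e.E}
E(\alpha)\le\tau+bc/2\qquad\text{for }0\le\alpha\le\pi .
\end{equation}
On $[\pi-w,\pi]$ the function $E$ is decreasing. On $[0,\pi-w]$ it is a linear combination of $\sin\alpha$ and $\cos\alpha$, because $q$ is supported in $[0,w]$. The element of length of $\Gamma$ is $\sqrt{P^2+P'^2}\,d\theta=x\,dt$, so \eqref{e.cat} gives
\[
E(\alpha_0)=\int_{t_1}^{t_2}x^2\,dt+\tau=\frac{bc}2+\tau,\qquad E'(\alpha_0)=\int_{t_1}^{t_2}xz\,dt-\sqrt a=0 .
\]
Thus $E(\alpha)=(\tau+bc/2)\cos(\alpha-\alpha_0)$ on $[0,\pi-w]$, and \eqref{e.E} follows.

Now replace $P$ by $P(\cdot+\delta)$ with $\delta>0$ small. The new $P$ is $C^1$ and Lipschitz on $[0,\infty)$, and satisfies $P(0)^2\ge c-\eta$. As translation is continuous in $L^1$, inequality \eqref{e.E} still holds up to an error of $\eta/8\pi$.

\subsection*{Radial graphs}
Let $D_1,\dots,D_n\subset\s^2$ be round disks with disjoint closures and radii $\alpha_j$. On their complement put $R=P(\dist(\cdot,\bigcup D_j))$. Almost everywhere, the area element of the graph $x\mapsto R(x)x$ is
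\[
R\sqrt{R^2+|\nabla R|^2}\le1+\sum_jq(\dist(\cdot,D_j)).
\]
Since $D_j$ has area $2\pi(1-\cos\alpha_j)$, the area of the graph is at most
\begin{equation}\label{e.area}
4\pi+2\pi\sum_j(E(\alpha_j)-1)\le4\pi+\pi n(2\tau-2+bc)+\eta/2 .
\end{equation}
The Dirichlet energy of a conformal parametrization is twice the area. So it suffices to parametrize one of these graphs conformally by $Z$, with center of mass at the origin.

\subsection*{Balancing}
Let $n=2$. The zone $S_m=\{x\in\s^2:|x_3|\le\tanh m\}$ is conformal to $[-m,m]\times\s^1$, and we may assume that $Z=S_{m_0}$. For $\xi\in\R^3$ with $|\xi|<1$, let
\[
\gamma_\xi(x)=\xi+(1-|\xi|^2)\frac{x+\xi}{|x+\xi|^2}.
\]
This is a conformal diffeomorphism of $\s^2$. Define $X_{\xi,m}:S_m\to\R^3$ to be $\gamma_\xi$ followed by the radial graph over $\gamma_\xi(S_m)$.

Since $|\nabla\log R|$ is bounded, the metric induced by $X_{\xi,m}$ has dilatation at most a constant $C$ independent of $(\xi,m)$. Its Beltrami coefficient depends continuously on $(\xi,m)$ in the sense of convergence almost everywhere. By the measurable Riemann mapping theorem, there are a unique $m'\in[m/C,Cm]$ and a unique $C$-quasiconformal homeomorphism $v:S_{m'}\to S_m$ such that $X_{\xi,m}\circ v$ is conformal and $v$ preserves the point of longitude $0$ on the upper boundary circle.

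Both $m'$ and $v$ depend continuously on $(\xi,m)$. This follows from the compactness of normalized quasiconformal maps and from the convergence theorem for their Beltrami coefficients \cite{LV}, applied to $v^{-1}$.

Let $\lambda:S_{m_0}\to S_{m'}$ be the linear stretch of cylinders, and put
\[
F_{\xi,m}=X_{\xi,m}\circ v\circ\lambda,\qquad\Psi(\xi,m)=\Big(\int F_{\xi,m}\,d\mu,\ m'-m_0\Big),\qquad\frac{m_0}{2C}\le m\le2Cm_0 .
\]
The last component of $\Psi$ is negative at the lower endpoint for $m$ and positive at the upper one.

The inverses of the maps $v\circ\lambda$ are equicontinuous, and $\mu$ has no atoms. Hence the measures $(v\circ\lambda)_*\mu$ give uniformly small mass to small balls. When $|\xi|$ is close to $1$, the map $\gamma_\xi$ sends the complement of a small ball about $-\xi/|\xi|$ into a small ball about $\xi/|\xi|$. Since $1\le|F_{\xi,m}|\le\sqrt c$, it follows that $\langle\int F_{\xi,m}d\mu,\xi\rangle>0$ for all such $\xi$ and all $m$.

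Thus $\Psi$ points outward on the boundary of a solid cylinder, and it has a zero by Brouwer's theorem. At the zero, $\lambda$ is the identity. So $F=F_{\xi,m}$ is conformal and balanced, and \eqref{e.area} gives the energy bound.

For $n=1$, use a fixed hemisphere in place of $S_m$ and normalize $v$ by fixing three boundary points. The same argument applies, without the parameter $m$. \qed

\section{Proof of Theorem \ref{t.B}}\label{a.B}

We first build an abstract annulus with the desired length and index form. We then place a finite quotient of it between a thin solid torus and a thin solid cylinder.

\subsection*{Step 1: the model annulus}
Fix $\beta<b<b_*$ with $\beta>0$ and $4\pi\beta>\ell'$, and let $t_1=\artanh b$. Since $b<b_*$, there is $t_2>3t_1$ with
\[
\frac b{1-b^2}+t_2-t_1<\frac1b .
\]
Let $\rho=2\sech^2t$ for $|t|<t_1$, and $\rho=0$ otherwise. On $[-t_2,t_2]\times\R/2\pi\mathbb Z$ consider the form
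\[
\I_0(f,f)=\int(f_t^2+f_\theta^2-\rho f^2)\,dt\,d\theta-b\int_{|t|=t_2}f^2\,d\theta .
\]
The equation $y''+\rho y=0$ has an odd solution equal to $\tanh t$ on $[0,t_1]$ and affine afterwards. The equation $y''+\rho y=y$ has an even solution equal to $\sech t$ on $[0,t_1]$ and to $(1-b^2)\cosh(t-2t_1)$ afterwards. Both are positive on $(0,t_2]$, and by the choice of $t_2$ both satisfy $y'(t_2)>b\,y(t_2)$.

Hence $\I_0$ is positive definite on every nonzero Fourier mode in $\theta$, and on odd functions of $t$. Among functions of $t$, the second eigenfunction is odd, by Sturm's theorem. As $\I_0(1,1)<0$, the form $\I_0$ has index one and no kernel. These properties survive $L^1$-small changes of $\rho$. So we replace $\rho$ by a smooth, even, nonnegative approximation supported in $(-t_2,t_2)$, still with $\int_0^{t_2}\rho=2b$.

Let $u$ be even, with $u''=\rho/2$ and $e^{u(t_2)}=\beta$. Write
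\[
g_0=e^{2u}(dt^2+d\theta^2)=ds^2+\varphi(s)^2d\theta^2,\qquad|s|\le S,
\]
and extend this metric slightly past $|s|=S$. It has $K\le0$, boundary length $4\pi\beta$, and boundary curvature $\kappa=b/\beta>1$. Moreover,
\[
\I_0(f,f)=\int(|\nabla f|^2+2Kf^2)\,d\sigma-\kappa\int_\partial f^2 .
\]
From now on, primes on $\varphi$, $y$ and $h$ denote $d/ds$.

\subsection*{Step 2: the solid torus}
For $\omega>0$ put $B=K-\omega$. Let $y$ solve
\[
y''+\frac{\varphi'}\varphi y'+(4\omega-2K)y=0,\qquad y(0)=0,\quad y'(0)=1 .
\]
Fix $\omega$ so small that $y'>0$ on $[0,S]$ and $y'(S)>y(S)$. This is possible by comparison with the odd solution of Step 1. For $h=\sqrt{y^2+\eta y}$ we compute
\[
h''+\frac{\varphi'}\varphi h'-2Bh=\frac{(2\omega-K)\eta y}h-\frac{\eta^2y'^2}{4h^3}-2\omega h .
\]
The last two terms add up to at most $-\sqrt{2\omega}\,\eta y'/h$. So the right side is negative on an interval $(0,s_0]$ independent of $\eta$. For small $\eta>0$ it is also negative on $[s_0,S]$, and $h'(S)>h(S)$. Fix such an $\eta$.

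Near $s=0$ we have $h\asymp s^{1/2}$, $h'\asymp s^{-1/2}$, $-h''\asymp s^{-3/2}$ and $\varphi'=O(s)$. We can therefore choose a smooth function $p>0$ on $[0,S]$ with
\begin{equation}\label{e.p}
0<\frac{\varphi'}\varphi h'-Bh<p<Bh-h''\qquad\text{on }(0,S].
\end{equation}

Consider the metric $dn^2+(1+n^2B)g_0$. At $n=0$ its Ricci eigenvalues are $-2B,\omega,\omega$, so $\Ric>0$ for small $|n|$. Let $O_\e$ be the solid torus
\[
s\ge0,\qquad n^2\le\e^2h(s)^2,\qquad s\le S+\tfrac\lambda2\big(\e^2h(S)^2-n^2\big),
\]
where $\lambda$ is chosen so that its two boundary faces meet orthogonally. As $\e\to0$ we have $\lambda\to h'(S)/h(S)$. The principal curvatures of the parabolic face tend to $h'(S)/h(S)>1$ and $\kappa>1$.

The other face, $\Sigma_\e=\{n^2=\e^2h^2,\ 0\le s\le S\}$, is a smooth annulus because $h^2$ has a simple zero. Computing the Hessian of $n-\e h$, we find its principal curvatures along the meridians and the parallels, for the outward normal:
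\[
k_1=\frac{\e(Bh-h'')(1+O(\e^2))}{(1+\e^2h'^2)^{3/2}},\qquad k_2=-\frac{\e\big(\varphi'h'/\varphi-Bh+O(\e^2)\big)}{(1+\e^2h'^2)^{1/2}} .
\]
The errors are uniform in $s$. Near $s=0$ we have $k_1\asymp\e(s+\e^2)^{-3/2}$. With \eqref{e.p} this gives, for small $\e$,
\begin{equation}\label{e.k}
k_1>\e p,\qquad k_2>-\e p .
\end{equation}
Also, $k_1k_2$ is uniformly bounded and tends to $0$ for $s>0$.

Write the induced metric on $\Sigma_\e$ as $g_\e=d\varsigma^2+\varphi_\e^2d\theta^2$, with $\varsigma$ the arclength from the central circle. As $\e\to0$, the length of the meridian tends to $2S$, $\varphi_\e\to\varphi$ uniformly, and the boundary curvature $\kappa_\e$ tends to $\kappa$. By the Gauss equation, the curvature $K_\e$ is uniformly bounded and tends to $K$ almost everywhere.

\subsection*{Step 3: a neighborhood of the minimal surface}
On $\Sigma_\e$ define
\[
A=\e p\,(d\varsigma^2-\varphi_\e^2d\theta^2),\qquad V=\sqrt{K_\e^2+\e}-K_\e+\sqrt\e,
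\]
and consider the metric
\begin{equation}\label{e.mid}
dz^2+g_\e+2zA+z^2\big(|A|^2-\tfrac12V\big)g_\e .
\end{equation}
The surface $z=0$ is minimal, with second fundamental form $A$. Along it,
\[
\Ric(\partial_z,\partial_z)=V-|A|^2,\qquad\Ric|_{T\Sigma_\e}=\big(K_\e+\tfrac12V\big)g_\e,
\]
and the mixed terms are $\operatorname{div}A=O(\e)$. For small $\e$, both diagonal blocks are at least $\sqrt\e/2$, so $\Ric>0$ near $z=0$. The Jacobi potential of $z=0$ is $V$, which tends to $-2K$ boundedly almost everywhere. By Step 1, the form
\begin{equation}\label{e.form}
\int_{\Sigma_\e}(|\nabla f|^2-Vf^2)-\kappa_\e\int_{\partial\Sigma_\e}f^2
\end{equation}
has index one for small $\e$. Fix $\e$ so that all of the above holds, the parabolic face has $\II>1$, and $L(\partial\Sigma_\e)>\ell'$.

\subsection*{Step 4: the solid cylinder}
Divide $O_\e$, $\Sigma_\e$ and \eqref{e.mid} by the rotation $\theta\mapsto\theta+2\pi/k$. The parallels of the quotient annulus $\Sigma'$ have length $2\pi\varphi_\e/k$. For large $k$, the annulus $\Sigma'$ is therefore isometric to a surface of revolution about a geodesic of $\s^3$, at distance $\arcsin(\varphi_\e/k)$ from it. (If necessary, pass to the universal cover of a tube about the geodesic.)

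Close both ends with geodesic spheres that are centered on the axis and meet $\Sigma'$ orthogonally. These spheres are umbilic, so their principal curvatures equal $\kappa_\e>1$. We obtain a solid cylinder $U$ with $\Ric>0$. Its face $\Sigma'$ has outward principal curvatures $k_1'=O(1/k)$ along the meridians and $k_2'\asymp k$ along the parallels. Fix $k$ so large that
\begin{equation}\label{e.kk}
k_1'>-\e p,\qquad k_2'>\e p .
\end{equation}

\subsection*{Step 5: gluing}
Gluing $U$ to the quotient of $O_\e$ along $\Sigma'$ produces a $3$-ball. We smooth its metric by Perelman's method \cite{Perelman}, and give the details because the boundary must be controlled. Both pieces extend a little beyond their convex faces. In Fermi coordinates along $\Sigma'$, with $z>0$ on $U$, the metric is $dz^2+g_z$. By \eqref{e.k} and \eqref{e.kk},
\[
\tfrac12\partial_zg_z|_{0^-}>A>\tfrac12\partial_zg_z|_{0^+} .
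\]

For small $\delta>0$, use \eqref{e.mid} on $|z|\le\delta$. On $\pm z\ge\delta$, add to $g_z$ a fixed cutoff function of $z$ times the difference of the two metrics at $z=\pm\delta$. This correction is $O(\delta)$ in $C^2$. The new metric is continuous and has $\Ric>0$ on each smooth piece. At $z=\pm\delta$, the derivative $\partial_zg_z$ jumps by a negative definite tensor.

Near these two levels, convolve $g_z$ in $z$ with an even mollifier $m$ that is nonincreasing in $|z|$ and has width $\delta'\ll\delta$. Second $z$-derivatives enter the Ricci tensor only through $-\frac12\tr\partial_z^2g_z$ in the normal direction and $-\frac12\partial_z^2g_z$ in the tangential directions. So each jump contributes $m(z\mp\delta)$ times a positive definite tensor, and the remaining terms are bounded.

Where $m(z\mp\delta)$ exceeds a large constant, $\Ric>0$. Elsewhere, all but $O(\delta')$ of the mass of the mollifier lies on one side of the jump. The remaining terms are then close to the Ricci tensor of that side, and again $\Ric>0$. Away from the two levels the convolution converges smoothly, so we can patch it to the unmollified metric. The result is smooth, has $\Ric>0$, and agrees with \eqref{e.mid} near $z=0$.

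It remains to treat the boundary. Near $\Sigma'$ it is given by $\varsigma=\pm Z(z)$, where $Z$ is $C^1$ and piecewise smooth, $Z'(0)=0$, and $Z''(0^\pm)<-1$. Smooth $Z''$ on a short interval, keeping it below a constant less than $-1$ there and making it equal to $-\kappa_\e$ at $0$. Integrate twice from $0$, and patch the result back to $Z$ with a fixed cutoff.

Write $g_z=\alpha^2d\varsigma^2+\psi^2d\theta^2$. The principal curvatures of $\varsigma=Z(z)$ are
\[
-\alpha Z''+O(|Z'|)\qquad\text{and}\qquad\frac{\partial_\varsigma\psi}{\alpha\psi}+O(|Z'|).
\]
The constants depend only on bounds for $Z''$ and for the first derivatives of the metric, and these are uniform in $\delta$ and $\delta'$. The modifications above change $\alpha$, $\psi$ and $\partial_\varsigma\psi$ by a uniformly small amount. Hence both curvatures exceed $1$ on a fixed interval $|z|\le z_0$. For $|z|\ge z_0$, the changes in the metric and in $Z$ are small in $C^2$. So $\II>1$ everywhere.

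In the resulting ball, $\Sigma'=\{z=0\}$ is a free boundary minimal annulus, and $\II(N,N)=\kappa_\e$ along its boundary. Its $k$-fold cover $\Sigma_\e$ is a properly immersed free boundary minimal annulus with index form \eqref{e.form}. It has index one and boundary length greater than $\ell'$. \qed

\end{document}
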